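\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[$L_k(\psl_{n|n})$ at all levels]{$L_k(\psl_{n|n})$ at all levels: associated varieties, singular vectors and nilpotent orbits}
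\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the associated variety of $L_k(\psl_{n|n})$ for every $n\geq2$ and every $k\in\C$. At level $p/q>0$ it consists of the pairs $(x,y)\in\sli_n\times\sli_n$ with $x^q=0$ and $\rank y^q\leq p$. The case $p=q=1$ is a theorem of Ferrari and Suter. It follows that $L_k(\psl_{n|n})$ is quasi-lisse exactly when $k=0$ or $1/k\in\Z$. The proof also gives the associated variety of $L_k(\sli_{m|n})$ whenever $k+m-n=p/q>0$ with $p\geq m-n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological twists of a 3d $\mathcal N=4$ gauge theory admit boundary conditions that support vertex operator algebras (VOAs)~\cite{CG}. Geometry can be recovered from such an algebra $V$ through its associated variety $X_V$~\cite{Ar12}. Beem and Ferrari~\cite{BF} conjectured that for the A-twist of an abelian theory $X_V$ is the Higgs branch. For SQED with $n$ hypermultiplets the boundary VOA is the simple affine vertex superalgebra $L_1(\psl_{n|n})$, and the conjecture becomes the following statement.

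\begin{theorem}[\cite{BF} for $n=2$, \cite{FS} for $n>2$]\label{thm:FS}
The associated variety of $L_1(\psl_{n|n})$ is the minimal nilpotent orbit closure $\overline{\mathbb O_{\min}(\sli_n)}$.
\end{theorem}

Arakawa, Ferrari and M\"oller have since proved the conjecture for abelian theories in general~\cite{AFM}. Arakawa, Dai and Song~\cite{ArDS} treated families with gauge groups $SL$, $Sp$ and $SO$, and found the associated varieties of two series of orthosymplectic affine VOAs. The affine VOAs in these works occur at special integer levels, where they arise from BRST reductions of free fields. For simple Lie algebras more is known about the dependence on the level. Arakawa~\cite{Ar15} computed the variety at admissible levels, Shan, Yan and Zhao~\cite{SYZ} conjectured it at rational levels in simply-laced types, and Adamovi\'c, Dai and Sun~\cite{AdDS} classified the quasi-lisse levels.

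In this paper we remove the restriction on the level from Theorem~\ref{thm:FS}. Levels are measured against the supertrace form. We identify $(\psl_{n|n})_{\bar0}^*$ with $\sli_n\times\sli_n$, where the first factor has level $k$ and the second has level $-k$.

\begin{theorem}\label{thm:main}
Let $n\geq2$. For coprime positive integers $p,q$,
\[
X_{L_{p/q}(\psl_{n|n})}=\{(x,y)\in\sli_n\times\sli_n\mid x^q=0,\ \rank y^q\leq p\}.
\]
At level $-p/q$ the roles of $x$ and $y$ are exchanged. The associated variety is $\sli_n\times\sli_n$ if $k\notin\Q$, and a point if $k=0$.
\end{theorem}

The last sentence is well known (see~\cite{GK} for $k\notin\Q$) and is included for completeness. The theorem places $L_1(\psl_{n|n})$ at the start of an infinite series of quasi-lisse algebras.

\begin{corollary}\label{cor:ql}
For $n\geq2$, $L_k(\psl_{n|n})$ is quasi-lisse if and only if $k=0$ or $1/k\in\Z$. At level $1/q>0$ its associated variety is $\overline{\mathbb O_\lambda}\times\overline{\mathbb O_\mu}$. Here $\lambda=(q,\dots,q,*)$ is the largest partition of $n$ with $\lambda_1\leq q$, and $\mu=(q+1,q,\dots,q,*)$ is the largest with $\mu_1\leq q+1$ and $\mu_2\leq q$.
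\end{corollary}

The argument runs through all $\gl_{m|n}$, and so it also extends the type A case of~\cite{Ar15} to superalgebras. For $m\neq n$ we identify $(\sli_{m|n})_{\bar0}^*=(\gl_m\times\gl_n)/\C\one$ with $\sli_m\times\gl_n$.

\begin{theorem}\label{thm:sl}
Let $m\geq1$, $n\geq0$, $m\neq n$, and let $k+m-n=p/q$ with $p,q$ coprime positive integers and $p\geq m-n$. Then
\[
X_{L_k(\sli_{m|n})}=\{(x,y)\in\sli_m\times\gl_n\mid x^q=0,\ \rank y^q\leq p-m+n\}.
\]
For $n\geq1$ this VOA is quasi-lisse if and only if $p=m-n$.
\end{theorem}

Negative values of $k+m-n$ are reached by exchanging $m$ and $n$. For $m\neq n$ we do not treat the critical level or the range $0<p<m-n$. When $n=0$, that range belongs to the conjecture of~\cite{SYZ}. Along the way we confirm the conjecture of~\cite{FS} on the maximal ideal of $V^1(\psl_{n|n})$ (Proposition~\ref{prop:max}).

The proof has two halves. For the upper bound we construct a singular vector whose image in the $C_2$-algebra is a Selberg-type integral. We obtain it by interpolating the Kac--Wakimoto singular vectors of $\sli_M$ in the rank $M$, in the spirit of~\cite{De,Et}. A differential equation for the integral then reduces its vanishing to a rank condition. For the lower bound, the Kac--Kazhdan theorem restricts the weights of generators of the maximal ideal. This puts certain nilpotent and rank one matrices in the variety, and a Wakimoto realisation combines them.

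Several of these tools have precedents for Lie algebras. The Casimir equation for images of singular vectors, and the use of Wakimoto maps to detect semisimple points, appear in~\cite{AdDS}. The non-vanishing of such images is due to Arakawa, Jiang and Moreau~\cite{AJM}. Our integral is a Schechtman--Varchenko solution~\cite{SV}, seen through the duality between Casimir and KZ connections~\cite{TL}. We prove the versions we need.

\section{Preliminaries}

\subsection{Notation \& conventions}
We write
\[
W=\C^{m|n},\qquad h=m-n,\qquad \g=\gl(W),\qquad (a,b)=\str(ab).
\]
The matrix units are $E^{i,j}$, the identity matrix is $\one$, and $\Omega$ is the quadratic Casimir of $(\cdot,\cdot)$. Even elements are written $Z=(x,y)\in\gl_m\times\gl_n$. Let $\cO_W$ be the superalgebra of polynomial functions of $(u,\xi)\in W\oplus W^*$. Every even matrix $A$ defines an even element $\xi Au\in\cO_W$.

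\subsection{Affine vertex algebras}
For $\kappa\neq0$ let $V(W)=V^\kappa(W)$ be the universal affine vertex superalgebra of $\g$ for the form
\[
\langle a,b\rangle=(\kappa-h)\str(ab)+\str(a)\str(b).
\]
On $\sli(W)$ this is the level $k=\kappa-h$. Adding half the Killing form to $\langle\cdot,\cdot\rangle$ gives $\kappa(\cdot,\cdot)$. So the Sugawara construction applies, and the degree operator satisfies
\begin{equation}\label{eq:sug}
2\kappa L_0=\Omega+(\text{a sum of terms }a_{(-j)}b_{(j)},\ j>0).
\end{equation}
All ideals are therefore graded, and there is a unique maximal ideal $N(W)$. It contains every vector of positive degree that is killed by all positive modes. Reversing the parity of $W$ identifies $V^\kappa(W)$ with $V^{-\kappa}(\Pi W)$.

\subsection{Associated varieties}
The $C_2$-algebra of $V(W)$ is $\C[\g^*]$, and we identify $\g^*$ with $\g$ by $(\cdot,\cdot)$. Evaluation at $Z\in\g_{\bar0}$ is the functional $\ell_Z$ on $V(W)$ determined by
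\[
\ell_Z(\vac)=1,\qquad \ell_Z(a_{(-j)}v)=\delta_{j,1}(Z,a)\,\ell_Z(v)\quad(j\geq1).
\]
The associated variety of the simple quotient is
\[
X(W)=\{Z\in\g_{\bar0}\mid \ell_Z(N(W))=0\}.
\]
It is closed, conical and stable under $GL_m\times GL_n$. It is also stable under $Z\mapsto Z+c\one$, because $\ell_{Z+c\one}=\ell_Z\circ\exp(c\one_{(1)}/\kappa)$. The symplectic leaves of the associated variety of an affine VOA are coadjoint orbits of the even group. The VOA is \textbf{quasi-lisse} if there are finitely many of them~\cite{AK}.

\begin{lemma}\label{lem:reduce}
If $m\neq n$, then $X_{L_k(\sli_{m|n})}=X(W)/\C\one$. If $m=n\geq2$, then $X_{L_k(\psl_{n|n})}=X(W)\cap(\sli_n\times\sli_n)$.
\end{lemma}
\begin{proof}
For $m\neq n$, $V(W)$ is the tensor product of $V^k(\sli_{m|n})$ and a simple Heisenberg VOA, and the claim follows.

Let $m=n$ and $D=E^{1,1}$. Since $\langle\one,\one\rangle=0$ and $\langle\one,D\rangle=\kappa$, the non-zero modes of $\one$ and $D$ generate a non-degenerate Heisenberg algebra. Let $V^+$ be the joint kernel of its positive modes and $N^+=N(W)\cap V^+$. With $j$ running over positive integers,
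\[
V(W)=\C[\one_{(-j)},D_{(-j)}]\otimes V^+,\qquad N(W)=\C[\one_{(-j)},D_{(-j)}]\otimes N^+.
\]
The joint kernel of the $\one_{(j)}$ is $V^k(\sli_{n|n})=\C[\one_{(-j)}]\otimes V^+$. Hence the projection $\varpi:V^k(\sli_{n|n})\to V^k(\psl_{n|n})$ restricts to an isomorphism on $V^+$.

A vector lies in the maximal ideal exactly when no product of modes sends it to a vector with non-zero vacuum component. For a $D_{(0)}$-eigenvector in $V^+$, the PBW theorem shows that it is enough to test modes of $\sli_{n|n}$. So $\varpi(N^+)$ is the maximal ideal of $V^k(\psl_{n|n})$. Finally, for $Z\in\sli_n\times\sli_n$ the restriction of $\ell_Z$ to $V^k(\sli_{n|n})$ factors through $\varpi$, and $\ell_Z$ kills $N(W)$ if and only if it kills $N^+$.
\end{proof}

\subsection{Tensor identities}\label{sec:tensor}
We will use the following standard principle~\cite{De,Et}. Consider expressions built from tensors on $W$ by permuting and contracting indices, with the Koszul sign rule. Commutation relations and Wick's theorem turn such expressions into linear combinations of others. The space $W$ affects the coefficients only through closed index loops, each of which contributes a factor $h$.

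For $W=\C^M$ with $M$ large, the contraction patterns of a given degree form a basis of the invariants, by the fundamental theorems of invariant theory. Hence an identity of this kind, with coefficients polynomial in $\kappa$ and $h$, holds for all superspaces once it holds for all large $\C^M$.

\section{Free field realisations \& block diagonal matrices}

Let $W=W'\oplus\C w$ with $w$ homogeneous. Reversing parity if necessary, we assume in this section that $w$ is even, and we give it the index $0$. Let $\mathcal F$ be the tensor product of the $\beta\gamma$-system on $W'$ (fermionic in the odd directions) and a Heisenberg VOA, with
\[
\beta^i(z)\gamma^j(z')\sim\frac{\delta_{i,j}}{z-z'},\qquad J(z)J(z')\sim\frac{\kappa}{(z-z')^2}.
\]
Denote the generators of $V(W')=V^\kappa(W')$ by $e^{i,j}$. There is a homomorphism $\phi:V(W)\to\mathcal F\otimes V(W')$ given, with Koszul signs understood, by
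\begin{gather*}
E^{0,i}\mapsto\beta^i,\qquad E^{i,j}\mapsto e^{i,j}+{:}\gamma^i\beta^j{:}\,,\qquad E^{0,0}\mapsto J-\sum_l{:}\gamma^l\beta^l{:}\,,\\
E^{i,0}\mapsto\gamma^iJ-\sum_l e^{i,l}\gamma^l-\sum_l{:}\gamma^i\gamma^l\beta^l{:}+(\kappa-h)\partial\gamma^i.
\end{gather*}
For even $W'$ this is the parabolic Wakimoto realisation~\cite[\S6.3]{Fr}, and it can be checked directly by Wick's theorem. The general case follows from Section~\ref{sec:tensor}.

Let $\phi_t$ be $\phi$ followed by the automorphism $\beta\mapsto t\beta$, $\gamma\mapsto t^{-1}\gamma$, $J\mapsto J+t^2$ of $\mathcal F$. Up to terms with negative powers of $t$, it sends
\begin{equation}\label{eq:rescaled}
t^{-1}E^{0,i},\qquad t^{-1}E^{i,0},\qquad E^{i,j},\qquad E^{0,0}-t^2
\end{equation}
respectively to
\begin{equation}\label{eq:limit}
\beta^i,\qquad\gamma^i,\qquad e^{i,j}+{:}\gamma^i\beta^j{:}\,,\qquad J-\sum_l{:}\gamma^l\beta^l{:}\,.
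\end{equation}
The fields \eqref{eq:limit} arise from $\beta,\gamma,e,J$ by a triangular substitution, so they freely generate $\mathcal F\otimes V(W')$. It follows that $\phi$ is injective. Indeed, expand $v\neq0$ in PBW monomials in \eqref{eq:rescaled}. The coefficient of the highest power of $t$ in $\phi_t(v)$ is then a non-trivial combination of PBW monomials in \eqref{eq:limit}.

For an even matrix $Z'$ on $W'$, extend $\ell_{Z'}$ to the character of the $C_2$-algebra of $\mathcal F\otimes V(W')$ that kills $\beta,\gamma,J$. Comparing values on generators gives
\begin{equation}\label{eq:eval}
\ell_{Z'}\circ\phi_t=\ell_{Z'\oplus t^2}.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $I\subset V(W)$ and $I'\subset V(W')$ be ideals with $\phi(I)\not\subset\mathcal F\otimes I'$. Then there is a non-zero ideal $K\subset V(W')/I'$ with the following property. If $\ell_{Z'}(I')=0$ and $\ell_{Z'}(K)\neq0$, then $\ell_{Z'\oplus a}(I)\neq0$ for some $a\in\C$.
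\end{lemma}
\begin{proof}
Put $B=\mathcal F\otimes V(W')/I'$. Let $\tilde K$ be the space of those $v'\in B$ for which
\[
\phi_t(v(t))=v'+O(t^{-1})\quad\text{in }B[t^{\pm1}]
\]
for some $v(t)\in I[t^{\pm1}]$. It is non-zero by assumption. The modes of \eqref{eq:rescaled} preserve $I[t^{\pm1}]$, so the modes of \eqref{eq:limit} preserve $\tilde K$. Hence so do the modes of $\beta,\gamma,e,J$.

The annihilation modes of $\beta,\gamma,J$ act on $\mathcal F$ as the partial derivatives of a polynomial superalgebra. Therefore $K=\tilde K\cap(V(W')/I')$ is a non-zero ideal. If $v'\in K$ and $\ell_{Z'}(v')\neq0$, then \eqref{eq:eval} gives $\ell_{Z'\oplus t^2}(v(t))=\ell_{Z'}(v')+O(t^{-1})$, which is non-zero for large $t$.
\end{proof}

\begin{proposition}\label{prop:wak}
Let $\kappa\neq0$, and let $w$ have either parity.
\begin{enumerate}
\item If $I\subset V(W)$ is a non-zero ideal, then $\ell_Z(I)\neq0$ for some $Z\in\g_{\bar0}$.
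\item If $0\oplus1\in X(W)$, then $Z'\oplus a\in X(W)$ for all $Z'\in X(W')$ and $a\in\C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\phi$ is injective, (1) follows by induction on $\dim W$ from Lemma~\ref{lem:contract} with $I'=0$.

For (2), suppose that $\phi(N(W))\not\subset\mathcal F\otimes N(W')$. The ideal $K$ of the lemma then contains the vacuum. Taking $Z'=0$ gives $0\oplus a\notin X(W)$ for some $a$, which is impossible because $X(W)$ is conical. So $\phi(N(W))\subset\mathcal F\otimes N(W')$, and the claim follows from \eqref{eq:eval} and the closedness of $X(W)$.
\end{proof}

\section{Singular vectors of $V^\kappa(\gl_{m|n})$}

\subsection{A family of integrals}
Fix an integer $r\geq1$ and a real number $\kappa>0$. Take commuting variables $\tau_l,g_l$ for $l\geq1$, write $\partial_l=\partial/\partial g_l$, and set
\[
B(z)=\exp\Big(-\frac1\kappa\sum_{l\geq1}\frac{\tau_l}{l}z^{-l}\Big),\qquad g(z)=\sum_{l\geq1}g_lz^{-l}.
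\]
Let $d\mu$ be the probability measure on the torus $|z_1|=\dots=|z_r|=1$ with density proportional to $\prod_{a<b}|z_a-z_b|^{2/\kappa}$. For $Q\geq1$ define
\[
f_Q=\int\prod_{a=1}^r z_a^{Q}B(z_a)g(z_a)\,d\mu,
\]
integrating coefficient by coefficient. Only terms of total degree zero in the $z_a$ contribute. So $f_Q$ is a polynomial of degree $r$ in the $g_l$, and it has weight $Qr$ if $\tau_l$ and $g_l$ have weight $l$. Put
\[
\cE=\sum_{l,l'\geq1}g_{l+l'-1}\partial_l\partial_{l'}+\sum_{l\geq2}\tau_{l-1}\partial_l.
\]

\begin{lemma}\label{lem:f}
\leavevmode
\begin{enumerate}
\item $f_1=g_1^r$, and $f_Q|_{g_1=0}=f_{Q-1}(\tau;g_2,g_3,\dots)$ for $Q\geq2$. In particular $f_Q\neq0$.
\item $\cE f_Q=\big(r-1-(Q-1)\kappa\big)\partial_1f_Q$.
\item The coefficients of $f_Q$ are rational functions of $\kappa$ with no poles on $\kappa>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definition. For (2), put
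\[
\Psi=\prod_az_a^{Q-1}B(z_a)\prod_{a\neq b}(1-z_a/z_b)^{1/\kappa},\qquad \hat g_a=\prod_{c\neq a}g(z_c).
\]
Up to a constant, $f_Q=\oint\Psi\prod_ag(z_a)\,dz$. Applying $\partial_l$ replaces $\prod_ag(z_a)$ by $\sum_az_a^{-l}\hat g_a$. Since
\[
\sum_{l,l'}g_{l+l'-1}z_a^{-l}z_b^{-l'}=\frac{g(z_a)-g(z_b)}{z_b-z_a},
\]
the second-order part of $\cE$ replaces it by $\sum_{a\neq b}2\hat g_a/(z_a-z_b)$. Moreover
\[
\kappa\,\partial_{z_a}\log\Psi=\frac{(Q-1)\kappa-r+1}{z_a}+\sum_{l\geq2}\tau_{l-1}z_a^{-l}+\sum_{b\neq a}\frac{2}{z_a-z_b}.
\]
So (2) is the identity $\sum_a\oint\partial_{z_a}(\Psi\hat g_a)\,dz=0$. This holds because, for $\kappa>0$, the integrand is absolutely continuous in each variable.

For (3), let $Q\geq2$ and write $f_Q=\sum_jg_1^jf^{(j)}$ with $f^{(j)}$ independent of $g_1$. Let $\cE'$ be the sum of the terms of $\cE$ not involving $\partial_1$. The coefficient of $g_1^j$ in (2) gives
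\[
(j+1)\big(r-1-j+(Q-1)\kappa\big)f^{(j+1)}=-\cE'f^{(j)}\qquad(0\leq j\leq r-1).
\]
Together with (1), this proves (3) by induction on $Q$.
\end{proof}

For a polynomial $P(\tau;g)$ and an even matrix $Z$ on $W$, let $P[Z]\in\cO_W$ be the result of substituting $\tau_l=\str Z^l$ and $g_l=\xi Z^lu$.

\subsection{Construction of the singular vector}
\begin{proposition}\label{prop:sing}
Let $r,q\geq1$ and suppose that $\kappa=(h+r-1)/q>0$. There is an element $\chi\in V(W)_{qr}\otimes\cO_W/(\xi u)$, killed by all positive modes, such that
\[
(\ell_Z\otimes\mathrm{id})\chi=f_q[Z]\bmod(\xi u)\qquad\text{for all }Z\in\g_{\bar0}.
\]
In particular, $f_q[Z]$ is divisible by $\xi u$ for every $Z\in X(W)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a linear system.} PBW symmetrisation identifies $V(W)$, as a $\g$-module, with the polynomial functions of generic supermatrices $Z_1,Z_2,\dots$, where $Z_j$ encodes the modes $a_{(-j)}$. Let $\cP$ be the finite-dimensional space spanned by formal products of cyclic words $\str(Z_{j_1}\cdots Z_{j_s})$ and exactly $r$ words $\xi Z_{j_1}\cdots Z_{j_s}u$. All words are non-empty, and the indices $j$ in a product add up to $qr$.

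For every $W$, the space $\cP$ maps to the invariants of $V(W)_{qr}\otimes\cO_W/(\xi u)$. For $W=\C^M$ with $M$ large, this map is an isomorphism onto the invariants of bidegree $(r,r)$ in $(u,\xi)$. Restricting to the even subspace shows that it is injective whenever $m$ is large.

By Section~\ref{sec:tensor}, the action of the positive modes on $\cP$ is given by a matrix whose entries are polynomials in $\kappa$ and $h$. Write $\mathsf D(M)$ for this matrix at $h=M$ and $\kappa=(M+r-1)/q$. Elements of $\ker\mathsf D(h)$ give vectors killed by the positive modes for every $W$ of superdimension $h$, and the converse holds for large $\C^M$.

For $\chi\in\cP$, let $\bar\chi\in\C[\tau;g]$ be obtained by setting $Z_j=0$ for $j\geq2$. Then $(\ell_Z\otimes\mathrm{id})\chi=\bar\chi[Z]$. We must solve
\begin{equation}\label{eq:system}
\mathsf D(M)\chi=0,\qquad\bar\chi=f_q\big|_{\kappa=(M+r-1)/q}
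\end{equation}
at $M=h$.

\emph{Step 2: if $M\in\Z$ and $M+r-1\neq0$, then $\chi\mapsto\bar\chi$ is injective on $\ker\mathsf D(M)$.} Evaluate a non-zero $\chi\in\ker\mathsf D(M)$ on a superspace of superdimension $M$ with large even part. Its coefficients span a non-zero $\g$-module $E$ that is killed by the positive modes. The ideal generated by $E$ is spanned by negative modes applied to $E$. If $\bar\chi=0$, every $\ell_Z$ vanishes on this ideal, contrary to Proposition~\ref{prop:wak}(1).

\emph{Step 3: \eqref{eq:system} is solvable if $M$ is large and $p=M+r-1$ is prime.} The level $p/q-M$ is admissible for $\sli_M$. By Kac and Wakimoto~\cite{KW}, its vacuum module has a non-zero singular vector of degree $qr$ and weight $r\theta$, where $\theta$ is the highest root. The part of $\cO_{\C^M}/(\xi u)$ of bidegree $(r,r)$ is the self-dual irreducible module of highest weight $r\theta$. So we obtain a non-zero $\chi\in\ker\mathsf D(M)$, and $\bar\chi\neq0$ by Step 2.

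Restrict $\bar\chi[Z]$ and $f_q[Z]$ to $Z=\diag(x_1,\dots,x_M)$. Modulo $\xi u$, both are homogeneous polynomials of degree $qr$ in $x$ with values in the zero weight space of this module. By Appendices~\ref{app:A} and~\ref{app:B}, both satisfy the Casimir equations
\begin{equation}\label{eq:cas}
\kappa\frac{\partial F}{\partial x_i}=\sum_{j\neq i}\frac{\Omega_{ij}F}{x_i-x_j},\qquad \Omega_{ij}=\tfrac12(E^{i,j}E^{j,i}+E^{j,i}E^{i,j}).
\end{equation}

We claim that such a solution is unique up to scale. Let $x_M^eF_0$ be the leading term in $x_M$ of a non-zero solution. Then $\kappa eF_0=\sum_{j<M}\Omega_{Mj}F_0$. On the zero weight space, $\sum_{j<M}\Omega_{Mj}$ is half the difference of the Casimirs of $\gl_M$ and $\gl_{M-1}$. The kernel of $E^{M,M}$ is the sum of the $\gl_{M-1}$-modules of highest weights $(s,0,\dots,0,-s)$ for $0\leq s\leq r$, each occurring once. Hence, for some such $s$,
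\[
pe/q=rp-s(M+s-2).
\]
Since $p$ is a large prime, it divides $s(M+s-2)$. Both factors are smaller than $p$, so $s=0$ and $e=qr$. Thus $F_0$ is a constant in the line of $\gl_{M-1}$-invariants. Taking the coefficient of $x_M^{qr}$ therefore embeds the space of solutions in a line, which proves the claim.

For large $M$, the functions $\tau_l,g_l$ with $l\leq qr$ remain algebraically independent on diagonal $Z$ modulo $\xi u$. So $\bar\chi$ is a non-zero multiple of $f_q$, and we may rescale $\chi$.

\emph{Step 4: specialisation.} By Lemma~\ref{lem:f}(3), the system \eqref{eq:system} has coefficients in $\C(M)$, and they are regular at $M=h$. It is solvable for infinitely many $M$, so it has a solution over $\C(M)$. If this solution had a pole at $M=h$, its leading Laurent coefficient would be a non-zero element of $\ker\mathsf D(h)$ with $\bar\chi=0$. This contradicts Step 2, so we may set $M=h$.

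The last assertion of the proposition holds because the coefficients of $\chi$ lie in $N(W)$.
\end{proof}

\subsection{The maximal ideal at integer level}
Ferrari and Suter~\cite[\S4]{FS} showed that $E^{1,2n-1}_{(-1)}E^{1,2n}_{(-1)}\vac$ generates a proper ideal of $V^1(\psl_{n|n})$ containing $(E^{1,n}_{(-1)})^2\vac$. They conjectured that this ideal is maximal, and that follows from the next statement. Results of this type at integrable levels go back to Gorelik and Serganova~\cite{GS}. We include a short direct proof, which is not needed later.

\begin{proposition}\label{prop:max}
For $n\geq2$ and $k\in\Z_{>0}$, the maximal ideal of $V^k(\psl_{n|n})$ is generated by $\chi_+=(E^{1,n}_{(-1)})^{k+1}\vac$.
\end{proposition}
\begin{proof}
Let $W=\C^{n|n}$. The relation $[[a,E^{1,n}],E^{1,n}]=-2(a,E^{1,n})E^{1,n}$ shows that all positive modes kill $\chi_+$. So $\chi_+$ generates a proper ideal $I\subset V(W)$.

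Suppose that $I\neq N(W)$. Order the basis of $W$ alternately even and odd. In the lowest degree $d>0$ of $N(W)/I$, choose a highest weight vector, of weight $(a_1,\dots,a_n|b_1,\dots,b_n)$. This weight is a sum of at most $d$ roots, so $\sum a_i=-\sum b_i$ and $\sum|a_i|\leq2d$. For our ordering the Weyl vector is proportional to $\str$, so \eqref{eq:sug} gives $2kd=\sum a_i^2-\sum b_i^2$.

The mode $E^{1,n}_{(-1)}$ acts locally nilpotently on $V(W)/I$. Hence $\sli_2$-theory gives $a_1\geq\dots\geq a_n\geq a_1-k$. If $\bar a$ is the mean of the $a_i$, then $|a_i-\bar a|<k$ and $\sum b_i^2\geq n\bar a^2$. Therefore
\[
2kd\leq\sum(a_i-\bar a)a_i<2kd,
\]
a contradiction. So $I=N(W)$.

In the notation of Lemma~\ref{lem:reduce}, $\chi_+$ is a $D_{(0)}$-eigenvector in $V^+$. By the PBW theorem it generates $N(W)\cap V^k(\sli_{n|n})$ under the modes of $\sli_{n|n}$. Now apply $\varpi$.
\end{proof}

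\section{Associated variety of $L_k(\psl_{n|n})$}

In the first two subsections $\kappa=p/q$, with $p,q$ coprime positive integers. Our goal is the following statement.

\begin{theorem}\label{thm:gl}
If $m\geq1$ and $p\geq h$, then
\[
X(W)=\C\one+\{(x,y)\mid x^q=0,\ \rank y^q\leq p-h\}.
\]
\end{theorem}

\subsection{The upper bound}
Put $r=p-h+1$, so that Proposition~\ref{prop:sing} applies.

\begin{lemma}\label{lem:zero}
Let $1\leq Q\leq q$, and let $Z$ be an even endomorphism of any finite-dimensional superspace $U$. If $f_Q[Z]=0$ in $\cO_U$, then $(\xi Z^Qu)^r=0$.
\end{lemma}
\begin{proof}
We use induction on $Q$, keeping $r$ and $\kappa$ fixed. The case $Q=1$ is Lemma~\ref{lem:f}(1).

Let $Q\geq2$, and choose an even $Y$ with $ZYZ=Z$. Let $\Delta=\partial_\xi Y\partial_u$ be the constant-coefficient second-order operator on $\cO_U$, with signs fixed by $\Delta(\xi Au)=\str(YA)$. By the chain rule,
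\[
\Delta\big(P[Z]\big)=\sum_l\str(YZ^l)\,(\partial_lP)[Z]+\sum_{l,l'}(\xi Z^lYZ^{l'}u)\,(\partial_l\partial_{l'}P)[Z].
\]
We have $Z^lYZ^{l'}=Z^{l+l'-1}$, and $\str(YZ^l)=\str Z^{l-1}$ for $l\geq2$. Also $\varrho=\str(YZ)$ is an integer, because $YZ$ is idempotent. Thus
\[
\Delta\big(P[Z]\big)=(\varrho\,\partial_1P+\cE P)[Z],
\]
and the ideal $\mathcal K=\{P\mid P[Z]=0\}$ is stable under $\varrho\,\partial_1+\cE$.

From $[\partial_1,\cE]=\partial_1^2$ and Lemma~\ref{lem:f}(2) we get
\[
(\varrho\,\partial_1+\cE)\,\partial_1^jf_Q=\big(\varrho+r-1-j-(Q-1)\kappa\big)\,\partial_1^{j+1}f_Q.
\]
The scalar is non-zero, because $0<Q-1<q$ implies $(Q-1)\kappa\notin\Z$. Hence $\partial_1^jf_Q\in\mathcal K$ for all $j$, and by Taylor's formula
\[
f_{Q-1}(\tau;g_2,g_3,\dots)=\sum_j\frac{(-g_1)^j}{j!}\,\partial_1^jf_Q\in\mathcal K.
\]

Let $Z'$ be the restriction of $Z$ to $U'=ZU$. Then $\str Z'^{\,l}=\str Z^l$ for $l\geq1$. The linear map $(u,\xi)\mapsto(u',\xi')=(Zu,\xi|_{U'})$ is surjective, and it pulls $\xi'Z'^{\,l}u'$ back to $\xi Z^{l+1}u$. So $f_{Q-1}[Z']=0$ in $\cO_{U'}$. By induction $(\xi'Z'^{\,Q-1}u')^r=0$, and this pulls back to the claim.
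\end{proof}

\begin{proof}[Proof of the inclusion $\subseteq$ in Theorem~\ref{thm:gl}]
Let $Z=(x,y)\in X(W)$. After subtracting a multiple of $\one$, we may assume that $Zu_0=0$ for some non-zero even vector $u_0$. By Proposition~\ref{prop:sing}, $f_q[Z]=(\xi u)R$ for some $R\in\cO_W$.

Regard both sides as polynomials in the coordinate of $u$ along $u_0$. The left side is constant. The factor $\xi u$ has degree one, and its leading coefficient $\xi(u_0)$ is not a zero divisor. Hence $R=0$ and $f_q[Z]=0$.

Lemma~\ref{lem:zero} now gives $(\xi Z^qu)^r=0$. Setting the odd coordinates to zero shows that $x^q=0$. In suitable coordinates $\xi Z^qu$ is then a sum of $\rank y^q$ products of disjoint pairs of odd variables. Its $r$th power vanishes only if $\rank y^q\leq r-1=p-h$.
\end{proof}

\subsection{The lower bound}
Let $\cG_d$ be the quotient of $N(W)_d$ by $\sum_{j>0}\g_{(-j)}N(W)_{d-j}$. It is a finite-dimensional $\g$-module, and $\cG_0=0$. By \eqref{eq:sug}, $\Omega$ acts on $\cG_d$ by $2\kappa d$. If $Z\notin X(W)$ and $d$ is minimal with $\ell_Z(N(W)_d)\neq0$, then $\ell_Z$ descends to a non-zero element of $\cG_d^*$.

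We use the Kac--Kazhdan theorem~\cite{KK} in its form for symmetrisable contragredient superalgebras (see~\cite{Go,GK}). It applies to $\widehat{\sli}_{m|n}$ for $m\neq n$, with any ordering of the basis of $W$. It states that if $L(\lambda')$ is a subquotient of the Verma module $M(\lambda)$, then there is a chain $\lambda=\lambda_0,\dots,\lambda_s=\lambda'$ with
\begin{equation}\label{eq:KK}
\lambda_i=\lambda_{i-1}-n_i\gamma_i,\qquad 2(\lambda_{i-1}+\hat\rho,\gamma_i)=n_i(\gamma_i,\gamma_i),
\end{equation}
where the $n_i$ are positive integers and the $\gamma_i$ are positive roots.

\begin{lemma}\label{lem:weights}
Suppose that $h\geq1$. Let $H$ be a real diagonal matrix whose entries lie in an interval of length $c$. Then every weight $\nu$ of $\cG_d$ satisfies $\nu(H)\leq cd/q$.
\end{lemma}
\begin{proof}
Order the basis of $W$ so that the entries of $H$ are non-increasing. It suffices to treat the highest weight $\nu$ of a composition factor of $\cG_d$. The space $\cG_d$ is the degree $d$ part of the quotient of $N(W)$ by the ideal generated in lower degrees. Splitting off the Heisenberg factor, we see that $L(k\Lambda_0+\nu-d\delta)$ is a subquotient of $V^k(\sli_{m|n})$, and hence of $M(k\Lambda_0)$.

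Take a chain \eqref{eq:KK}. Since $(\lambda_i+\hat\rho,\delta)=\kappa\neq0$, no $\gamma_i$ is imaginary, so $\gamma_i=\alpha_i+j_i\delta$ for a root $\alpha_i$ of $\g$. The finite part of $\lambda_{i-1}+\hat\rho$ pairs integrally with roots, and $(\gamma_i,\gamma_i)\in\{0,\pm2\}$. Thus $j_i\kappa\in\Z$, that is, $q\mid j_i$.

If $j_i=0$, then $\alpha_i$ is positive and $-\alpha_i(H)\leq0$. Otherwise $-\alpha_i(H)\leq c\leq cj_i/q$. The claim follows from $\nu=-\sum n_i\alpha_i$ and $d=\sum n_ij_i$.
\end{proof}

\begin{proposition}\label{prop:nil}
If $h\geq1$, then every $Z\in\g_{\bar0}$ with $Z^q=0$ lies in $X(W)$.
\end{proposition}
\begin{proof}
Put $Z$ in Jordan form. There is a diagonal $H$ with entries in $\{0,\dots,q-1\}$ and $[H,Z]=-Z$. A PBW monomial of degree $d$ on which $\ell_Z$ is non-zero has $H$-weight $d$. So if $Z\notin X(W)$, some $\cG_d$ with $d>0$ has a weight with $\nu(H)=d>(q-1)d/q$. This contradicts Lemma~\ref{lem:weights}.
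\end{proof}

\begin{proposition}\label{prop:rankone}
Let $W=W'\oplus\C w$ with $w$ odd. If $p>h$, then $0\oplus1\in X(W)$.
\end{proposition}
\begin{proof}
Suppose not, and let $\ell\in\cG_d^*$, with $d>0$, be the resulting non-zero functional. It is invariant under the centraliser $\mathfrak l=\gl(W')\oplus\gl(\C w)$ of $0\oplus1$. Let $\mathfrak u$ be the abelian subalgebra $\mathrm{Hom}(W',\C w)$, and let $e\geq0$ be maximal with $T=\mathfrak u^e\ell\neq0$. Then $T$ is killed by $\mathfrak u$ and is a quotient of the $\mathfrak l$-module $S^e(\mathfrak u)$.

We compute the Casimir on $T$ in $\Pi W$, where $w$ is even and the superdimension is $-h$. There it is the sum of $(E^{0,0})^2$, the Casimir of $\gl(\Pi W')$, and the off-diagonal terms. These act on $T$ by $e^2$, $e(e-h-2)$ and $-eh$ respectively. Reversing parity changes the sign, so $\Omega$ acts on $T$ by $2e(h-e+1)$. Therefore
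\[
pd/q=e(h-e+1).
\]
This forces $e\geq1$ and $h\geq1$. Since $E^{0,0}$ acts on $T$ by $e$, Lemma~\ref{lem:weights} with $H=-E^{0,0}$ gives $e\leq d/q$. Hence $pe\leq e(h-e+1)\leq eh$, contradicting $p>h$.
\end{proof}

\begin{proof}[Proof of the inclusion $\supseteq$ in Theorem~\ref{thm:gl}]
Put $s=\min(n,p-h)$ and $W_i=\C^{m|n-i}$. The superdimension of $W_s$ is $\min(m,p)\geq1$, so Proposition~\ref{prop:nil} applies to it. For $i<s$ the superdimension of $W_i$ is less than $p$. Propositions~\ref{prop:rankone} and~\ref{prop:wak}(2) then give $X(W_{i+1})\oplus\C\subset X(W_i)$. Hence $X(W)$ contains all matrices
\begin{equation}\label{eq:generic}
\big(x,\ y_0\oplus\diag(a_1,\dots,a_s)\big),\qquad x^q=0,\quad y_0^q=0,\quad a_i\in\C.
\end{equation}

Now let $x^q=0$ and $\rank y^q\leq p-h$. Choose a $y$-stable subspace of $\ker y^q$ of dimension $n-s$, and triangularise $y$ on the quotient. Perturbing the last $s$ diagonal entries to distinct non-zero values produces a conjugate of a matrix \eqref{eq:generic}. Since $X(W)$ is closed, it contains $(x,y)$. It is also stable under adding multiples of $\one$.
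\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $h=0$ and $\kappa=k$. For $k=p/q>0$, combine Theorem~\ref{thm:gl} with Lemma~\ref{lem:reduce}. If $x$ is nilpotent, then $c\one+(x,y)$ can lie in $\sli_n\times\sli_n$ only for $c=0$, and this gives the stated variety. Reversing parity gives the case $k<0$.

The eigenvalues of $\Omega$ on $V(W)$ are integers, because the weights lie in the root lattice. So for $k\notin\Q$, equation \eqref{eq:sug} forces $N(W)=0$, and Lemma~\ref{lem:reduce} gives $\sli_n\times\sli_n$. Finally, $L_0(\psl_{n|n})=\C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ql}]
Let $k=1/q>0$. If $\rank y^q\leq1$, then $y$ has at most one non-zero eigenvalue, counted with multiplicity. Since $\tr y=0$, it is nilpotent. The rank condition then says that its largest Jordan block has size at most $q+1$ and the others have size at most $q$. This gives the stated product, which has finitely many orbits.

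If $k=p/q$ with $p\geq2$, or if $k\notin\Q$, the variety contains $(0,\diag(a,-a,0,\dots,0))$ for all $a$. So it has infinitely many orbits. Negative levels are symmetric, and $k=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
The formula follows from Theorem~\ref{thm:gl} and Lemma~\ref{lem:reduce}. If $p=m-n$, both $x$ and $y$ are nilpotent, so there are finitely many orbits. If $p>m-n$ and $n\geq1$, the points $(0,\diag(a,0,\dots,0))$ lie in infinitely many orbits.
\end{proof}

\appendix
\section{}\label{app:A}
We show that $\bar\chi[Z]$ satisfies \eqref{eq:cas}; compare~\cite[\S2.1]{AdDS}. Let $W=\C^M$, let $Z=\diag(x_1,\dots,x_M)$ have distinct entries, and put
\[
H=E^{i,i},\qquad C=\sum_{j\neq i}\frac{\Omega_{ij}}{x_i-x_j},\qquad \lambda=\ell_Z\circ(H_{(1)}+C),
\]
with $C$ acting through zero modes. We claim that $\lambda=\kappa\,\partial\ell_Z/\partial x_i$.

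Both sides kill $\vac$. Both kill $a_{(-j)}v$ for $j\geq2$, since $(Z,[H,a])=0$. For $j=1$ we use
\[
(Z,[E^{i,j},a])=(x_i-x_j)a_{ji},\qquad \mathrm{ad}(\Omega_{ij})Z=(x_i-x_j)(E^{i,i}-E^{j,j})
\]
to obtain
\begin{align*}
\ell_Z(H_{(1)}a_{(-1)}v)&=(Z,a)\ell_Z(H_{(1)}v)+\ell_Z([H,a]_{(0)}v)+\big((\kappa-M)a_{ii}+\tr a\big)\ell_Z(v),\\
\ell_Z(Ca_{(-1)}v)&=(Z,a)\ell_Z(Cv)-\ell_Z([H,a]_{(0)}v)+(Ma_{ii}-\tr a)\ell_Z(v).
\end{align*}
Adding these gives $\lambda(a_{(-1)}v)=(Z,a)\lambda(v)+\kappa a_{ii}\ell_Z(v)$. The functional $\kappa\,\partial\ell_Z/\partial x_i$ obeys the same recursion, which proves the claim.

Now apply the claim to $\chi$. The mode $H_{(1)}$ kills $\chi$. By invariance, $\Omega_{ij}$ has the same effect on either tensor factor of $\chi$. This gives \eqref{eq:cas}.

\section{}\label{app:B}
We show that $f_q[Z]$ satisfies \eqref{eq:cas} when $W=\C^M$ and $q\kappa=M+r-1$. Put $\eta_i=\xi_iu_i$. On polynomials in the $\eta_i$,
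\[
\Omega_{ij}=(\eta_i-\eta_j)(\partial_{\eta_i}-\partial_{\eta_j})-\eta_i\eta_j(\partial_{\eta_i}-\partial_{\eta_j})^2.
\]
Set $s_{ai}=1/(z_a-x_i)$, $G_a=\sum_i\eta_is_{ai}$ and $\omega=\prod_aG_a$. Let $\omega_a$ and $\omega_{ab}$ be the same product with the indicated factors omitted. Modulo $\xi u=\sum\eta_i$ we have $G_a=g(z_a)/z_a$. So $f_q[Z]$ is a constant multiple of $\oint\Phi\omega\,dz$, taken over a torus $|z_a|=R>\max|x_i|$, where
\[
\Phi=\prod_az_a^q\prod_{a,i}(1-x_i/z_a)^{1/\kappa}\prod_{a\neq b}(1-z_a/z_b)^{1/\kappa}.
\]
Because $q\kappa=M+r-1$,
\[
\kappa\,\partial_{z_a}\log\Phi=\sum_js_{aj}+\sum_{b\neq a}\frac2{z_a-z_b},\qquad \kappa\,\partial_{x_i}\log\Phi=-\sum_as_{ai}.
\]

From $s_{ai}-s_{aj}=(x_i-x_j)s_{ai}s_{aj}$ we get
\[
\frac{\Omega_{ij}\omega}{x_i-x_j}=(\eta_i-\eta_j)\sum_as_{ai}s_{aj}\omega_a-\eta_i\eta_j\sum_{a\neq b}s_{ai}s_{aj}(s_{bi}-s_{bj})\omega_{ab}.
\]
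The right side vanishes for $j=i$, so we may sum it over all $j$. Using $s_{aj}s_{bj}=(s_{bj}-s_{aj})/(z_a-z_b)$ and relabelling $a\leftrightarrow b$, we find
\[
\sum_{j\neq i}\frac{\Omega_{ij}\omega}{x_i-x_j}=-\sum_as_{ai}\omega+\eta_i\sum_as_{ai}\omega_a\Big(\sum_js_{aj}+\sum_{b\neq a}\frac2{z_a-z_b}\Big).
\]
Since $\partial_{x_i}\omega=\eta_i\sum_as_{ai}^2\omega_a$, it follows that
\[
\kappa\,\partial_{x_i}(\Phi\omega)-\Phi\sum_{j\neq i}\frac{\Omega_{ij}\omega}{x_i-x_j}=-\kappa\,\eta_i\sum_a\partial_{z_a}(\Phi s_{ai}\omega_a).
\]
The right side integrates to zero, as in Lemma~\ref{lem:f}.

\end{document}
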